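\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Discrete random Clark measures and Jensen's formula]
{Discrete random Clark measures, Blaschke products and Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellavita, Chalmoukis and Lamberti proved that an inner function is almost
surely a Blaschke product when its Clark measure at $1$ consists of prescribed
masses placed at independent uniform points of the circle. We give a short
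proof of this theorem, in which the position of one atom is integrated out by
Jensen's formula. The same computation also slightly improves their
summability estimate for the zeros.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a finite positive measure $\nu$ on the boundary $\bT$ of the unit disk
$\bD$, consider the Herglotz and Poisson integrals
\[
H\nu(z)=\int_{\bT}\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta),
\qquad
P\nu(z)=\Re H\nu(z)=\int_{\bT}\frac{1-|z|^2}{|\zeta-z|^2}\,d\nu(\zeta),
\qquad z\in\bD.
\]
The function $(H\nu-1)/(H\nu+1)$ maps $\bD$ into itself, and $\nu$ is called
its \textit{Clark measure} at $1$. The function is inner precisely when $\nu$
is singular. These measures go back to \cite{Clark}, and an introduction can be
found in \cite{Saksman}.

Huang and Saksman \cite{HS} took for $\nu$ a Gaussian multiplicative chaos and
showed that the resulting inner function is almost surely a Blaschke product.
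Bellavita, Chalmoukis and Lamberti \cite{BCL} then introduced the following
atomic model. Fix weights $c_n\geq0$ with $0<\sum_{n\geq1}c_n<\infty$, let
$\zeta_1,\zeta_2,\dots$ be independent and uniformly distributed on $\bT$, and
put
\begin{equation}\label{eq:model}
\mu=\sum_{n\geq1}c_n\delta_{\zeta_n},
\qquad
\varphi=\frac{H\mu-1}{H\mu+1}.
\end{equation}
(The weights in \cite{BCL} are normalized to have sum $1$, which we do not
need.) Every realization of $\varphi$ is inner, so it has a canonical
factorization \cite[Theorem II.5.5]{Garnett}
\begin{equation}\label{eq:factorization}
\varphi=B\exp(-H\eta),
\end{equation}
where $B$ is a Blaschke product and $\eta$ is a finite positive singular
measure. Our purpose is to give a simple proof of the first main theorem of
\cite{BCL}, which says that $\eta$ vanishes.

\begin{thm}[Bellavita, Chalmoukis and Lamberti]\label{thm:main}
With probability one, the inner function $\varphi$ in \eqref{eq:model} is a
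Blaschke product.
\end{thm}

The proof in \cite{BCL} starts from a criterion of Huang and Saksman, which
asks for a uniform bound on a moment of order $a>1$ of $\log(1/|\varphi(z)|)$.
That bound comes from a small ball estimate for $\Im H\mu(z)$, obtained by
combining Ess\'een's concentration inequality with van der Corput's lemma on
four subintervals. We need none of these steps. For fixed $z$, the value
$\varphi(z)$ is a linear fractional function of $\zeta_1$, so Jensen's formula
gives the mean of $\log|\varphi(z)|$ over $\zeta_1$ in closed form. The triangle
inequality and bounded convergence then finish the proof.

Averaging a logarithm over a parameter in order to exclude a singular factor is
the classical method behind Frostman's theorem on shifts of inner functions
(\cite{Frostman}, \cite[Theorem II.6.4]{Garnett}) and Rudin's generalization of
it \cite{Rudin}. Our argument is modelled on that method, although it invokes
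neither theorem. The analogy with Frostman's theorem was pointed out in
\cite{HS}, where one also finds the idea of isolating a single random
coordinate, and the small ball estimate of \cite{BCL} likewise uses only one
atom. What we add is the explicit average in Lemma \ref{lem:key}.

\bigskip
That lemma also controls the zeros of $\varphi$.

\begin{thm}\label{thm:zeros}
Let $(\lambda_k)$ be the zeros of the function $\varphi$ in \eqref{eq:model},
repeated according to multiplicity. If $1/2<\alpha<1$ and
$\sum_n c_n^\alpha<\infty$, then
\[
\sum_k(1-|\lambda_k|)^\alpha<\infty\quad\text{almost surely.}
\]
\end{thm}

In \cite{BCL} this is proved for $1/2\leq\alpha<1$ with the exponent
$\alpha+\varepsilon$ in the conclusion. That statement follows by applying
Theorem \ref{thm:zeros} with an exponent slightly larger than $\alpha$. We do
not treat the results of \cite{BCL} on angular derivatives or on divergence of
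such sums.

\bigskip
Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}.
Theorem \ref{thm:zeros} is derived in Section \ref{sec:zeros}.

\subsection{Notation}
We denote by $m$ the normalized Lebesgue measure on $\bT$, and we set
\[
L(r)=\int_{\bT}\log\frac{1}{|\varphi(r\xi)|}\,dm(\xi),\qquad 0<r<1.
\]
The integrand is non-negative and jointly measurable in $r$, $\xi$ and the
points $\zeta_n$, so Tonelli's theorem applies to it. After relabelling, we
assume that $c_1>0$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Besides \eqref{eq:factorization}, we use two textbook facts. The first is
Jensen's formula for a polynomial of degree at most one: if $a,b\in\mathbb C$
are not both zero, then
\begin{equation}\label{eq:jensen}
\int_{\bT}\log|a\zeta-b|\,dm(\zeta)=\log\max\{|a|,|b|\}.
\end{equation}
The second is Fatou's theorem \cite[Section I.5]{Garnett}: if $\nu$ is a finite
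positive singular measure, then $P\nu(r\xi)\to0$ as $r\to1^-$ for $m$-almost
every $\xi\in\bT$.

\begin{lem}\label{lem:key}
Let $c>0$, $\Re w\geq0$ and $0<|z|<1$, and put
$g(\zeta)=w+c\,\dfrac{\zeta+z}{\zeta-z}$. Then
\[
\int_{\bT}\log\left|\frac{g(\zeta)+1}{g(\zeta)-1}\right|dm(\zeta)
\leq\log\frac1{|z|}+\frac2c\min\{1,\Re w\}.
\]
\end{lem}

\begin{proof}
Clearing denominators gives
\[
\frac{g(\zeta)+1}{g(\zeta)-1}
=\frac{(w+1+c)\zeta-(w+1-c)z}{(w-1+c)\zeta-(w-1-c)z}.
\]
Write $w=x+iy$ and
\[
M_\pm=\max\{|w\pm1+c|,\,|w\pm1-c|\}=\bigl|\,|x\pm1|+c+iy\,\bigr|\geq c.
\]
By \eqref{eq:jensen}, the logarithm of the modulus of the numerator has mean at
most $\log M_+$, while that of the denominator has mean at least
$\log(|z|M_-)$. Finally, by $\log t\leq t-1$ and the triangle inequality,
\[
\log\frac{M_+}{M_-}\leq\frac{M_+-M_-}{M_-}
\leq\frac{|x+1|-|x-1|}{c}=\frac2c\min\{1,x\}.\qedhere
\]
\end{proof}

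\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu=\sum_{n\geq2}c_n\delta_{\zeta_n}$. This measure is singular and
independent of $\zeta_1$, and
\[
H\mu(z)=H\nu(z)+c_1\frac{\zeta_1+z}{\zeta_1-z}.
\]
Integrate first in $\zeta_1$, using Lemma \ref{lem:key} with $w=H\nu(r\xi)$,
and then in $\xi$ and the remaining points. This gives
\begin{equation}\label{eq:mean}
\bE[L(r)]\leq\log\frac1r
+\frac2{c_1}\,\bE\int_{\bT}\min\{1,P\nu(r\xi)\}\,dm(\xi).
\end{equation}
By Fatou's theorem and bounded convergence, the right-hand side tends to $0$ as
$r\to1^-$. Hence the non-negative random variable $\inf_{j\geq2}L(1-1/j)$ has
mean zero, and so it vanishes almost surely.

On the other hand, $|B|\leq1$ in \eqref{eq:factorization}, so
$\log(1/|\varphi|)\geq P\eta$. The mean value property yields
$L(r)\geq P\eta(0)=\eta(\bT)$ for every $r$. Therefore $\eta=0$ almost surely.
\end{proof}

\begin{rem}
The proof uses only that $\nu$ is singular and independent of $\zeta_1$. Taking
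$\nu$ deterministic, we see that for \textit{every} finite positive singular
measure $\nu$ and every $c>0$, the function built from $\nu+c\delta_\zeta$ is a
Blaschke product for $m$-almost every $\zeta$. One may also add a fixed
imaginary constant to $H\mu$, since the bound in Lemma \ref{lem:key} does not
involve $\Im w$. The variant in \cite{BCL} with independent Bernoulli factors
in the weights follows by conditioning on those factors. (If all the weights
vanish, the function is a unimodular constant.)
\end{rem}

\section{Proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

We estimate the right-hand side of \eqref{eq:mean} one atom at a time.

\begin{lem}\label{lem:atom}
Let $c\geq0$, $0<r<1$ and $h=1-r$. Then
\[
\frac1{2\pi}\int_{-\pi}^{\pi}
\min\Bigl\{1,\,c\,\frac{1-r^2}{|e^{it}-r|^2}\Bigr\}\,dt
\leq3\min\{c,\sqrt{ch}\}.
\]
\end{lem}

\begin{proof}
The left-hand side is at most $c$, because the Poisson kernel has mean $1$.
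Also, for $|t|\leq\pi$,
\[
\frac{2|t|}{\pi}\leq|e^{it}-1|\leq|e^{it}-r|+h\leq2|e^{it}-r|,
\]
so the kernel is at most $2\pi^2h/t^2$. Since
$\int_{\mathbb R}\min\{1,a/t^2\}\,dt=4\sqrt a$ for $a\geq0$, the left-hand side
is also at most $2\sqrt{2ch}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Put $h=1-r$. The function $s\mapsto\min\{1,s\}$ is subadditive on $[0,\infty)$
and each $\zeta_n$ is uniform, so \eqref{eq:mean} and Lemma \ref{lem:atom} give
\[
\bE[L(1-h)]\leq\log\frac1{1-h}+\frac6{c_1}\sum_n\min\{c_n,\sqrt{c_nh}\}.
\]
The function $h^{\alpha-2}\log\frac1{1-h}$ is integrable on $(0,1)$, and for
$1/2<\alpha<1$ we have
\[
\int_0^\infty h^{\alpha-2}\min\{c_n,\sqrt{c_nh}\}\,dh
=\Bigl(\frac1{\alpha-1/2}+\frac1{1-\alpha}\Bigr)c_n^\alpha.
\]
Thus $\int_0^1h^{\alpha-2}L(1-h)\,dh$ has finite mean, and in particular it is
finite almost surely.

Now apply \eqref{eq:jensen} to the numerator and the denominator of each
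Blaschke factor in \eqref{eq:factorization}. We obtain
\[
L(r)\geq\sum_k\log\frac1{\max\{r,|\lambda_k|\}}
\geq\sum_k\min\{h,1-|\lambda_k|\},
\]
and consequently
\[
\int_0^1h^{\alpha-2}L(1-h)\,dh
\geq\sum_k\int_0^{1-|\lambda_k|}h^{\alpha-1}\,dh
=\frac1\alpha\sum_k(1-|\lambda_k|)^\alpha.\qedhere
\]
\end{proof}

\end{document}
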